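\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\1}{\mathbf 1}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\renewcommand{\div}{{\rm div}}
\newcommand{\Div}{{\bf div}}
\newcommand{\Der}{{\rm Der}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Tangent modules and reflexivity of metric Sobolev spaces:\\ a proof by truncation}
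\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ambrosio, Ikonen, Lu\v{c}i\'{c} and Pasqualetto showed that the Lipschitz tangent module of a metric measure space embeds isometrically into the Sobolev tangent module, and that for \(1<p<\infty\) the embedding is onto exactly when \(W^{1,p}\) is reflexive. We give a short proof of this theorem, with all four of its equivalent conditions and in its original generality. One truncation inequality and the Hahn--Banach theorem replace the use of capacities, quasicontinuous representatives, dual energies and Fenchel conjugates. We also construct a compact space on which Lipschitz functions are not norm dense in \(W^{1,p}\). On this space the embedding is not determined by its action on Lipschitz functions.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{General overview}
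A vector field on a metric measure space \((\X,\sfd,\mm)\) can be defined by its action on Lipschitz functions, as done by Di Marino \cite{DM}, or by its action on Sobolev functions, as done by Gigli \cite{Gig}. These two choices lead to the
\[
\textbf{Lipschitz tangent module}\quad L^q_\Lip(T\X)\qquad\text{and the}\qquad
\textbf{Sobolev tangent module}\quad L^q_{\rm Sob}(T\X).
\]
Ambrosio, Ikonen, Lu\v{c}i\'{c} and Pasqualetto \cite{II} constructed an isometric embedding \(\iota\) of the first into the second. Their paper culminates in \cite[Theorem 6.15]{II}, according to which the following are equivalent for conjugate exponents \(p,q\in(1,\infty)\):
\begin{itemize}
\item[i)] the space \(W^{1,p}(\X)\) is reflexive;
\item[ii)] each element of its dual is continuous along bounded sequences that converge in \(L^p(\mm)\);
\item[iii)] the map \(\iota\) is onto;
\item[iv)] the vector fields with divergence in \(L^q(\mm)\) are dense in the Sobolev tangent module.
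\end{itemize}
This result, together with the existence of \(\iota\) \cite[Theorem 5.14]{II}, is what we call the main theorem.

The difficulty is that \(L^q_\Lip(T\X)\) is generated by derivations whose divergence is only a measure \(\mu\), possibly singular with respect to \(\mm\). The solution in \cite{II} is to give a meaning to \(\int f\,\d\mu\) for Sobolev functions \(f\). This requires the outer regularity of capacity and the quasicontinuity of Newtonian functions, both taken from \cite{EBPC}, as well as the fact that \(\mu\) vanishes on sets of zero capacity. Two further steps then lead to fields with divergence in \(L^q(\mm)\): a duality formula for the energy of \(\mu\), and an approximation based on Fenchel conjugates.

The proof below never integrates a non-Lipschitz function against \(\mu\), and so it needs none of these steps. Apart from basic Sobolev calculus and the duality of normed modules, its only input from analysis on metric spaces is the density in energy of Lipschitz functions. That result identifies the usual definitions of \(W^{1,p}(\X)\) with one another, and it is a starting point of \cite{II} as well.

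\subsection{Contents of this work}
\subsubsection*{Lipschitz and Sobolev tangent modules}
Let \(b\) be a derivation whose divergence is a finite measure. Cutting a Lipschitz function \(f\) at the heights \(\pm t\) gives the \textbf{truncation inequality}
\[
\bigg|\int b(f)\,\d\mm\bigg|\leq t\,|\Div(b)|(\X)+\int_{\{|f|\geq t\}}|b|\,\lip_a(f)\,\d\mm.
\]
The divergence enters only through its total mass, and the set \(\{|f|\geq t\}\) is measured only by \(\mm\). It follows that \(b(f_n)\) has a weak limit whenever \(f_n\) converges in \(L^p(\mm)\) with dominated slopes. This limit defines \(\iota\), for all \(p\in[1,\infty)\) (Theorem \ref{thm:embedding}).

\subsubsection*{Duality and reflexivity}
For \(p>1\), choosing \(t\) proportional to \(\|f\|_p\) turns the truncation inequality into
\[
\bigg|\int\iota(b)(f)\,\d\mm\bigg|\leq C_\varepsilon\|f\|_p+\varepsilon\|Df\|_p.
\]
By Hahn--Banach, this means that \(\iota(b)\) lies within \(\varepsilon\) of a field with divergence in \(L^q(\mm)\). In this way we identify the range of \(\iota\) (Theorem \ref{thm:range}). The equivalence of i)--iv) then takes a few lines (Theorem \ref{thm:main}).

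\subsubsection*{Complements}
Section \ref{s:complements} is not needed for the main theorem. There we recover two more results of \cite{II} with the same tools: the description of a predual of \(W^{1,p}(\X)\), and the identity \({\sf F}_p={\sf D}_q\) between dual energy and dual dynamic cost. The results of \cite{II} on capacities, plans and Laplacians are not treated here.

The statement of \cite[Theorem 5.14]{II} also asserts that \(\iota\) is the only homomorphism extending the action of derivations on Lipschitz functions. We do not prove this clause, because it is false in general (Proposition \ref{prop:example}). The equivalence of i)--iv) is unaffected, since iii) does not depend on the choice of the extension (Remark \ref{rmk:same}). The example also gives a negative answer to the question, raised in \cite{EB} and recalled in \cite{II}, of whether Lipschitz functions are always norm dense in \(W^{1,p}(\X)\).

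\section{Preliminaries}
Throughout, \((\X,\sfd)\) is a complete separable metric space and \(\mm\geq0\) is a Borel measure that is finite on bounded sets. Unless a smaller range is specified, \(p\in[1,\infty)\), and \(q\in(1,\infty]\) is its conjugate. We write \(\|\cdot\|_r\) for the norm of \(L^r(\mm)\). For an object \(v\) with a pointwise norm \(|v|\), we shorten \(\||v|\|_r\) to \(\|v\|_r\).

\subsection{Metric Sobolev spaces}
Let \(\LIP_{bs}(\X)\) be the algebra of Lipschitz functions with bounded support. It is dense in \(L^r(\nu)\) for each finite Borel measure \(\nu\) and each \(r\in[1,\infty)\). The \textbf{asymptotic slope} of a Lipschitz function is \(\lip_a(f)(x)\coloneqq\inf_{r>0}\Lip(f|_{B_r(x)})\).

A Borel function \(\rho\geq0\) is an upper gradient of \(f\colon\X\to\R\) if \(|f(\gamma_1)-f(\gamma_0)|\leq\int_\gamma\rho\,\d s\) for all rectifiable curves \(\gamma\colon[0,1]\to\X\). The \textbf{Sobolev space} \(W^{1,p}(\X)\) consists of the classes \(f\in L^p(\mm)\) that have a representative with a \(p\)-integrable upper gradient. The minimal weak upper gradient is denoted by \(|Df|\), and \(\|Df\|_p\) equals the infimum of \(\|\rho\|_p\) over all such upper gradients. The norm \((\|f\|_p^p+\|Df\|_p^p)^{1/p}\) is complete. We use three known facts.
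\begin{itemize}
\item[(S1)] \textsc{Calculus.} If \(h\in\LIP_{bs}(\X)\) and \(f\in W^{1,p}(\X)\), then \(h,hf\in W^{1,p}(\X)\) and \(|Dh|\leq\lip_a(h)\). For \(a,c\in\R\), the product rule applied to \((h-a)(f-c)\) reads
\[
|D(hf-af-ch)|\leq|h-a||Df|+|f-c||Dh|.
\]
\item[(S2)] \textsc{Lower semicontinuity.} If \(p>1\), closed balls of \(W^{1,p}(\X)\) are weakly closed in \(L^p(\mm)\).
\item[(S3)] \textsc{Density in energy.} Each \(f\in W^{1,p}(\X)\) admits \((f_n)_n\subseteq\LIP_{bs}(\X)\) with \(f_n\to f\) and \(\lip_a(f_n)\to|Df|\) in \(L^p(\mm)\).
\end{itemize}
For (S1) and (S2) see \cite{BB,HKST}. Property (S3) comes from \cite{AGS,EB}, and it is stated in the present generality in \cite[Theorem 6.16]{I}.

The dual of \(W^{1,p}(\X)\) is denoted by \(W^{-1,q}(\X)\). Its subspace \(W^{-1,q}_{pd}(\X)\) consists of the functionals \(L\) such that \(L(f_n)\to0\) whenever \((f_n)_n\) is bounded in \(W^{1,p}(\X)\) and \(\|f_n\|_p\to0\). This subspace is closed, and it contains
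\[
L_g(f)\coloneqq\int fg\,\d\mm\qquad\text{for every }g\in L^q(\mm).
\]

\subsection{Lipschitz derivations}
A \textbf{Lipschitz derivation} \(b\in\Der^q(\X)\) is a linear map \(b\colon\LIP_{bs}(\X)\to L^q(\mm)\) such that \(b(hf)=h\,b(f)+f\,b(h)\) and \(|b(f)|\leq g\,\lip_a(f)\) for all \(f,h\), where \(g\in L^q(\mm)^+\) is fixed. The least such \(g\) is denoted by \(|b|\). With the norm \(\|b\|_q\), the space \(\Der^q(\X)\) is a Banach space and a module over \(L^\infty(\mm)\).

Let \(\mathfrak M(\X)\) be the space of signed Borel measures that are defined and finite on bounded sets. We write \(b\in\Der^q_{\mathfrak M}(\X)\) if some \(\Div(b)\in\mathfrak M(\X)\) satisfies
\[
\int b(f)\,\d\mm=-\int f\,\d\Div(b)\qquad\text{for all }f\in\LIP_{bs}(\X).
\]
If in addition \(|\Div(b)|(\X)<\infty\), we write \(b\in\Der^q_{\mathcal M}(\X)\).

Call \(b\in\Der^q(\X)\) a \emph{glueing} if \(\1_{E_n}b=\1_{E_n}b_n\) for some countable Borel partition \((E_n)_n\) of \(\X\) and some \(b_n\in\Der^q_{\mathfrak M}(\X)\). The closure of the set of glueings in \(\Der^q(\X)\) is a submodule, the \textbf{Lipschitz tangent module} \(L^q_\Lip(T\X)\).

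\subsection{Sobolev derivations}
The \textbf{cotangent module} \(L^p(T^*\X)\) is the \(L^p(\mm)\)-normed module generated by the image of a linear map \(\d\colon W^{1,p}(\X)\to L^p(T^*\X)\) with \(|\d f|=|Df|\); see \cite{Gig} and \cite[Theorem 3.19]{LP}. The \textbf{tangent module} \(L^q(T\X)\) is its module dual, namely the space of bounded \(L^\infty(\mm)\)-linear maps into \(L^1(\mm)\). We use the following instance of \cite[Proposition 1.2.13]{Gig}.
\begin{itemize}
\item[(S4)] \textsc{Duality.} Every bounded linear functional \(\Phi\) on \(L^p(T^*\X)\) has the form \(\Phi(\omega)=\int\omega(v)\,\d\mm\), where \(v\in L^q(T\X)\) and \(\|v\|_q=\|\Phi\|\).
\end{itemize}

The \textbf{Sobolev tangent module} \(L^q_{\rm Sob}(T\X)\) consists of the linear maps \(\delta\colon W^{1,p}(\X)\to L^1(\mm)\) with \(|\delta(f)|\leq g|Df|\) for a fixed \(g\in L^q(\mm)^+\). The least such \(g\) is \(|\delta|\). Composition with \(\d\) identifies \(L^q(T\X)\) with \(L^q_{\rm Sob}(T\X)\), preserving pointwise norms. Indeed, given \(\delta\), the assignment \(\omega=\sum_i\1_{E_i}\d f_i\mapsto\sum_i\1_{E_i}\delta(f_i)\), for finite Borel partitions \((E_i)_i\), is bounded pointwise by \(|\delta||\omega|\). So it is well defined and extends uniquely by density. From now on we do not distinguish the two modules, and we write \(v(f)\) for \(\d f(v)\).

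Each \(v\in L^q(T\X)\) defines \(\pi(v)\in W^{-1,q}(\X)\) by \(\pi(v)(f)\coloneqq\int v(f)\,\d\mm\). The space of fields with \textbf{\(L^q\)-divergence} is
\[
D(\div_q;\X)\coloneqq\big\{v\in L^q(T\X)\;\big|\;\pi(v)=-L_g\text{ for some }g\in L^q(\mm)\big\},
\]
and for such \(v\) we set \(\div_q(v)\coloneqq g\).

Every \(v\in L^q(T\X)\) obeys the Leibniz rule
\begin{equation}\label{eq:Leibniz}
v(hf)=h\,v(f)+f\,v(h)\qquad\text{for }h\in\LIP_{bs}(\X),\ f\in W^{1,p}(\X).
\end{equation}
To see this, note that (S1) gives \(|v(hf)-a\,v(f)-c\,v(h)|\leq|v|\big(|h-a||Df|+|f-c||Dh|\big)\) for all rational \(a,c\), outside a single null set. At each remaining point \(x\), let \(a\to h(x)\) and \(c\to f(x)\). In particular, the \textbf{restriction} \(\varrho(v)\) of \(v\) to \(\LIP_{bs}(\X)\) belongs to \(\Der^q(\X)\), and \(|\varrho(v)|\leq|v|\).

\section{Lipschitz and Sobolev tangent modules}
\subsection{Derivations with finite divergence}
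\begin{lemma}[Truncation inequality]\label{lem:trunc}
For \(b\in\Der^q_{\mathcal M}(\X)\), \(f\in\LIP_{bs}(\X)\) and \(t>0\), one has
\begin{equation}\label{eq:trunc}
\bigg|\int b(f)\,\d\mm\bigg|\leq t\,|\Div(b)|(\X)+\int_{\{|f|\geq t\}}|b|\,\lip_a(f)\,\d\mm.
\end{equation}
\end{lemma}
\begin{proof}
Put \(f^t\coloneqq(f\wedge t)\vee(-t)\in\LIP_{bs}(\X)\). Then \(|\int b(f^t)\,\d\mm|=|\int f^t\,\d\Div(b)|\leq t\,|\Div(b)|(\X)\). The remainder \(f-f^t\) is a \(1\)-Lipschitz function of \(f\), and it vanishes on the open set \(\{|f|<t\}\). Hence \(|b(f-f^t)|\leq\1_{\{|f|\geq t\}}|b|\,\lip_a(f)\).
\end{proof}

\begin{lemma}[Reduction to finite divergence]\label{lem:dense}
For each \(G\in L^p(\mm)^+\), the space \(\Der^q_{\mathcal M}(\X)\) is dense in \(L^q_\Lip(T\X)\) for the seminorm \(b\mapsto\int|b|G\,\d\mm\). If \(q<\infty\), it is also dense in norm.
\end{lemma}
\begin{proof}
Glueings are dense in both senses, by definition and H\"older's inequality. By dominated convergence, a glueing is the limit, in both senses, of its partial sums \(\sum_{n\leq N}\1_{E_n}b_n\). It remains to approximate \(\1_Eb\), where \(E\) is Borel and \(b\in\Der^q_{\mathfrak M}(\X)\). We use \(hb\), with \(h\in\LIP_{bs}(\X)\) close to \(\1_E\) in \(L^1(|b|G\mm)\) or in \(L^q(|b|^q\mm)\), respectively. By the Leibniz rule, \(hb\) has divergence \(h\,\Div(b)+b(h)\mm\). This measure is finite, because \(h\) has bounded support.
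\end{proof}

\subsection{Construction of the embedding}
\begin{definition}[Approximating sequence]
A sequence \((f_n)_n\subseteq\LIP_{bs}(\X)\) \textbf{approximates} \(f\in W^{1,p}(\X)\) if \(f_n\to f\) in \(L^p(\mm)\) and there is \(G\in L^p(\mm)^+\) with \(\lip_a(f_n)\leq G\) for all \(n\). It is \textbf{optimal} if, in addition, \(\lip_a(f_n)\to|Df|\) in \(L^p(\mm)\).
\end{definition}
Every \(f\in W^{1,p}(\X)\) has an optimal approximating sequence. This follows from (S3), since a convergent sequence in \(L^p(\mm)\) has a dominated subsequence.

\begin{theorem}[The embedding \(\iota\)]\label{thm:embedding}
For every \(p\in[1,\infty)\), there is exactly one map \(\iota\colon L^q_\Lip(T\X)\to L^q_{\rm Sob}(T\X)\) such that
\begin{equation}\label{eq:iota}
b(f_n)\rightharpoonup\iota(b)(f)\quad\text{weakly in }L^1(\mm)\qquad\text{whenever }(f_n)_n\text{ approximates }f.
\end{equation}
This map is \(L^\infty(\mm)\)-linear, and it satisfies \(|\iota(b)|=|b|\) and \(\varrho(\iota(b))=b\) for all \(b\in L^q_\Lip(T\X)\).
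\end{theorem}
\begin{proof}
Fix \(b\in L^q_\Lip(T\X)\).

\noindent\textbf{Step 1.} Suppose that \((f_n)_n\) approximates \(0\), with \(\lip_a(f_n)\leq G\). For \(b'\in\Der^q_{\mathcal M}(\X)\) and \(t>0\), Lemma \ref{lem:trunc} yields
\[
\bigg|\int b(f_n)\,\d\mm\bigg|\leq\int|b-b'|G\,\d\mm+t\,|\Div(b')|(\X)+\int_{\{|f_n|\geq t\}}|b'|G\,\d\mm.
\]
The last term tends to \(0\) as \(n\to\infty\), because \(|b'|G\in L^1(\mm)\) and \(\mm(\{|f_n|\geq t\})\to0\). Letting next \(t\to0\) and using Lemma \ref{lem:dense}, we find \(\int b(f_n)\,\d\mm\to0\). The same holds for \(hb\), for every \(h\in L^\infty(\mm)\). Thus \(b(f_n)\rightharpoonup0\) in \(L^1(\mm)\).

\noindent\textbf{Step 2.} Suppose that \((f_n)_n\) approximates \(f\). For any \(n_k,m_k\to\infty\), the differences \(f_{n_k}-f_{m_k}\) approximate \(0\). By Step 1, \((b(f_n))_n\) is weakly Cauchy. It therefore converges weakly, since \(L^1(\mm)\) is weakly sequentially complete. Again by Step 1, the limit depends only on \(b\) and \(f\). Hence \eqref{eq:iota} defines \(\iota(b)(f)\), which is linear in \(f\) and \(L^\infty(\mm)\)-linear in \(b\).

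\noindent\textbf{Step 3.} Passing to the limit in \(\pm b(f_n)\leq|b|\,\lip_a(f_n)\) along an optimal sequence gives \(|\iota(b)(f)|\leq|b||Df|\). So \(\iota(b)\in L^q_{\rm Sob}(T\X)\) and \(|\iota(b)|\leq|b|\). Constant sequences show that \(\varrho(\iota(b))=b\), and this gives \(|b|\leq|\iota(b)|\).
\end{proof}

\begin{remark}\label{rmk:same}
This is the map constructed in \cite[Theorem 5.14]{II}. Indeed, for \(b\in\Der^q_{\mathfrak M}(\X)\) and \(h\in\LIP_{bs}(\X)\), that construction also gives \(\int h\,\iota(b)(f)\,\d\mm=\lim_n\int h\,b(f_n)\,\d\mm\) along optimal sequences, and such \(b\) generate \(L^q_\Lip(T\X)\).

In any case, surjectivity does not depend on which extension is used. A map \(\iota'\colon L^q_\Lip(T\X)\to L^q_{\rm Sob}(T\X)\) with \(\varrho\circ\iota'={\rm id}\) is onto if and only if \(\varrho\) is a bijection from \(L^q_{\rm Sob}(T\X)\) onto \(L^q_\Lip(T\X)\).
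\end{remark}

\section{Duality and reflexivity of Sobolev spaces}
\subsection{The range of the embedding}
\begin{lemma}[Splitting a functional]\label{lem:HB}
Let \(L\) be a linear functional on a vector subspace \(V\) of \(W^{1,p}(\X)\), and suppose that for some \(C,\varepsilon\geq0\)
\begin{equation}\label{eq:split}
|L(f)|\leq C\|f\|_p+\varepsilon\|Df\|_p\qquad\text{for all }f\in V.
\end{equation}
Then \(L=L_g+\pi(w)\) on \(V\), for some \(g\in L^q(\mm)\) and some \(w\in L^q(T\X)\) with \(\|w\|_q\leq\varepsilon\). In particular, if \(V=W^{1,p}(\X)\) and \(L=\pi(v)\), then the distance from \(v\) to \(D(\div_q;\X)\) is at most \(\varepsilon\).
\end{lemma}
\begin{proof}
Regard \(L\) as a functional on \(\{(f,\d f):f\in V\}\subseteq L^p(\mm)\times L^p(T^*\X)\). By Hahn--Banach, it has a linear extension to the whole product that is dominated by the seminorm \(C\|f\|_p+\varepsilon\|\omega\|_p\). On the first factor the extension is represented by some \(g\in L^q(\mm)\). On the second it is represented, by (S4), by some \(w\) with \(\|w\|_q\leq\varepsilon\). For the last claim, \(\pi(v-w)=L_g\) says that \(v-w\in D(\div_q;\X)\).
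\end{proof}

\begin{theorem}[Range of \(\iota\)]\label{thm:range}
If \(p\in(1,\infty)\), then \(\iota(L^q_\Lip(T\X))\) is the closure of \(D(\div_q;\X)\) in \(L^q(T\X)\).
\end{theorem}
\begin{proof}
Take \(b\in\Der^q_{\mathcal M}(\X)\) and \(\varepsilon>0\). Since \(q<\infty\), there is \(\lambda>0\) such that \(\|\1_Eb\|_q\leq\varepsilon\) whenever \(\mm(E)\leq\lambda^{-p}\). For \(f\in\LIP_{bs}(\X)\) and \(t>\lambda\|f\|_p\), Chebyshev's inequality allows the choice \(E=\{|f|\geq t\}\). Applying H\"older's inequality in \eqref{eq:trunc} and letting \(t\searrow\lambda\|f\|_p\), we obtain
\[
\bigg|\int b(f)\,\d\mm\bigg|\leq\lambda\,|\Div(b)|(\X)\,\|f\|_p+\varepsilon\|\lip_a(f)\|_p.
\]
Passing to the limit along optimal sequences, we see that \(\pi(\iota(b))\) satisfies \eqref{eq:split} on all of \(W^{1,p}(\X)\). As \(\varepsilon\) is arbitrary, Lemma \ref{lem:HB} places \(\iota(b)\) in the closure of \(D(\div_q;\X)\). By Lemma \ref{lem:dense}, the same is true for every \(b\in L^q_\Lip(T\X)\).

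Conversely, take \(v\in D(\div_q;\X)\). Its restriction \(b\coloneqq\varrho(v)\) has divergence \(\div_q(v)\mm\), so \(b\in L^q_\Lip(T\X)\). For \(h\in\LIP_{bs}(\X)\) and \(f\in W^{1,p}(\X)\), formula \eqref{eq:Leibniz} gives
\[
\int h\,v(f)\,\d\mm=-\int f\,\big(h\,\div_q(v)+v(h)\big)\,\d\mm.
\]
The function in brackets belongs to \(L^q(\mm)\). Hence, if \((f_n)_n\) approximates \(f\),
\[
\int h\,v(f)\,\d\mm=\lim_{n\to\infty}\int h\,b(f_n)\,\d\mm=\int h\,\iota(b)(f)\,\d\mm.
\]
Since \(h\) and \(f\) are arbitrary, \(v=\iota(b)\). Finally, the range of \(\iota\) is closed, because \(\iota\) is an isometry defined on a complete space.
\end{proof}
The proof shows in addition that the derivations \(\varrho(v)\) with \(v\in D(\div_q;\X)\), which have divergence in \(L^q(\mm)\), are dense in \(L^q_\Lip(T\X)\). This recovers \cite[Corollary 6.12]{II}.

\subsection{Reflexivity}
\begin{lemma}\label{lem:Ehrling}
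For each \(L\in W^{-1,q}_{pd}(\X)\) and \(\varepsilon>0\), there is \(C\geq0\) for which \eqref{eq:split} holds on \(W^{1,p}(\X)\).
\end{lemma}
\begin{proof}
Otherwise there are unit vectors \(f_n\in W^{1,p}(\X)\) with \(|L(f_n)|>n\|f_n\|_p+\varepsilon\|Df_n\|_p\). Then \(\|f_n\|_p\leq\|L\|/n\), so \(L(f_n)\to0\). But \(|L(f_n)|>\varepsilon\) as soon as \(n\geq\varepsilon\).
\end{proof}

\begin{theorem}[Reflexivity criteria]\label{thm:main}
For \(p\in(1,\infty)\), each of the following statements implies the other three.
\begin{itemize}
\item[\rm i)] The Banach space \(W^{1,p}(\X)\) is reflexive.
\item[\rm ii)] \(W^{-1,q}_{pd}(\X)=W^{-1,q}(\X)\).
\item[\rm iii)] The map \(\iota\) sends \(L^q_\Lip(T\X)\) onto \(L^q_{\rm Sob}(T\X)\).
\item[\rm iv)] The closure of \(D(\div_q;\X)\) is all of \(L^q(T\X)\).
\end{itemize}
\end{theorem}
\begin{proof}
\ \\
\(\bf iii)\Longleftrightarrow iv)\) This is immediate from Theorem \ref{thm:range}.\\
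\(\bf i)\Longrightarrow ii)\) Let \((f_n)_n\) be bounded in \(W^{1,p}(\X)\), with \(\|f_n\|_p\to0\). Every subsequence has a further subsequence that converges weakly in \(W^{1,p}(\X)\). Testing with the functionals \(L_g\) shows that its limit is \(0\). Therefore \(L(f_n)\to0\) for all \(L\in W^{-1,q}(\X)\).\\
\(\bf ii)\Longrightarrow iv)\) Given \(v\in L^q(T\X)\) and \(\varepsilon>0\), apply Lemma \ref{lem:Ehrling} and then Lemma \ref{lem:HB} to \(L=\pi(v)\).\\
\(\bf iv)\Longrightarrow i)\) Let \((f_n)_n\) be bounded in \(W^{1,p}(\X)\). Along a subsequence \(f_n\rightharpoonup f\) in \(L^p(\mm)\), and \(f\in W^{1,p}(\X)\) by (S2). The functionals \(L\) with \(L(f_n)\to L(f)\) form a closed subspace \(Z\) of \(W^{-1,q}(\X)\), which contains every \(L_g\). Thus \(Z\) contains \(\pi(v)\) for \(v\in D(\div_q;\X)\), and then for all \(v\in L^q(T\X)\), by iv) and the continuity of \(\pi\). By Lemma \ref{lem:HB} with \(C=\varepsilon=\|L\|\), every \(L\in W^{-1,q}(\X)\) has the form \(L_g+\pi(w)\), so it lies in \(Z\). Hence \(f_n\rightharpoonup f\) in \(W^{1,p}(\X)\), and reflexivity follows from the Eberlein--\v{S}mulian theorem.
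\end{proof}

\section{Complements}\label{s:complements}
\subsection{The predual and the dual energy}
\begin{corollary}[Predual of the Sobolev space]\label{cor:predual}
If \(p\in(1,\infty)\), then the functionals \(L_g\) are dense in \(W^{-1,q}_{pd}(\X)\), and evaluation is an isometric isomorphism of \(W^{1,p}(\X)\) onto the dual of \(W^{-1,q}_{pd}(\X)\).
\end{corollary}
\begin{proof}
Density follows from Lemmas \ref{lem:Ehrling} and \ref{lem:HB}, because \(\|\pi(w)\|\leq\|w\|_q\). Evaluation is injective and has norm at most \(1\). It remains to show that it maps the closed unit ball \(B\) of \(W^{1,p}(\X)\) onto the closed unit ball of the dual. Given \(\Omega\) in the latter, represent \(g\mapsto\Omega(L_g)\) by some \(f\in L^p(\mm)\). Then
\[
\int fg\,\d\mm\leq\|L_g\|=\sup_{u\in B}\int ug\,\d\mm\qquad\text{for all }g\in L^q(\mm).
\]
The set \(B\) is convex, and it is closed in \(L^p(\mm)\) by (S2). So \(f\in B\) by the separation theorem. By density, \(\Omega\) is the evaluation at \(f\).
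\end{proof}

The \textbf{dual energy} and the \textbf{dual dynamic cost} of \(\mu\in\mathfrak M(\X)\) are
\[\begin{split}
{\sf F}_p(\mu)&\coloneqq\sup\bigg\{\int f\,\d\mu\;\bigg|\;f\in\LIP_{bs}(\X),\ \|\lip_a(f)\|_p\leq1\bigg\},\\
{\sf D}_q(\mu)&\coloneqq\inf\big\{\|b\|_q\;\big|\;b\in\Der^q_{\mathfrak M}(\X),\ \Div(b)=\mu\big\}.
\end{split}\]

\begin{theorem}[\({\sf F}_p={\sf D}_q\)]\label{thm:FD}
For all \(p\in[1,\infty)\) and \(\mu\in\mathfrak M(\X)\), one has \({\sf F}_p(\mu)={\sf D}_q(\mu)\). When this value is finite, the infimum is attained.
\end{theorem}
\begin{proof}
H\"older's inequality gives \({\sf F}_p(\mu)\leq{\sf D}_q(\mu)\). Suppose now that \(F\coloneqq{\sf F}_p(\mu)<\infty\). By homogeneity, \(|\int u\,\d\mu|\leq F\|\lip_a(u)\|_p\) for all \(u\in\LIP_{bs}(\X)\).

Fix \(f\in\LIP_{bs}(\X)\), an optimal sequence \((f_n)_n\) for \(f\), and \(t>0\). Choose \(\eta\in\LIP_{bs}(\X)\) with \(0\leq\eta\leq1\) and \(\eta=1\) near the support of \(f\), and put
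\[
u_n\coloneqq\big((\eta f_n)\wedge(f+t)\big)\vee(f-t).
\]
Then \(|u_n-f|\leq t\1_{{\rm spt}(\eta)}\), and \(\lip_a(u_n)\leq\lip_a(\eta f_n)\vee\lip_a(f)\). Moreover, \(u_n=\eta f_n\) on the open set \(\{|f_n-f|<t\}\). Since \(f\,\lip_a(\eta)=0\), we get
\[
\lip_a(u_n)\leq\lip_a(\eta f_n)+\Lip(f)\1_{\{|f_n-f|\geq t\}}
\leq\lip_a(f_n)+\Big(\Lip(\eta)+\frac{\Lip(f)}{t}\Big)|f_n-f|.
\]
Letting \(n\to\infty\) and then \(t\to0\) in \(|\int f\,\d\mu|\leq t\,|\mu|({\rm spt}(\eta))+F\|\lip_a(u_n)\|_p\), we arrive at
\[
\bigg|\int f\,\d\mu\bigg|\leq F\|Df\|_p.
\]
In particular, \(L(f)\coloneqq-\int f\,\d\mu\) depends only on the class of \(f\in\LIP_{bs}(\X)\) in \(W^{1,p}(\X)\). Apply Lemma \ref{lem:HB} on the space of these classes, with \(C=0\) and \(\varepsilon=F\). As \(C=0\), the extension in its proof vanishes on the first factor, so \(g=0\). The resulting field \(w\) satisfies \(\Div(\varrho(w))=\mu\) and \(\|\varrho(w)\|_q\leq F\).
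\end{proof}

\subsection{Non-uniqueness of extensions}
The next example explains why Theorem \ref{thm:embedding} characterises \(\iota\) through \eqref{eq:iota}, rather than through the identity \(\varrho\circ\iota={\rm id}\). Consider the compact space
\[
\X\coloneqq\prod_{k\geq1}[0,2^{-k}]\times\prod_{k\geq1}\{-1,1\},\qquad
\sfd\big((y,z),(y',z')\big)\coloneqq\sum_{k\geq1}\big(|y_k-y_k'|+4^{-k}|z_k-z_k'|\big),
\]
and let \(\mm\) be the product of the uniform probability measures on the factors.

\begin{proposition}\label{prop:example}
On this space, the following hold for every \(p\in[1,\infty)\).
\begin{itemize}
\item[\rm i)] The function \(u(y,z)\coloneqq\sum_kz_ky_k\) lies in \(W^{1,p}(\X)\), and \(\|D(u-f)\|_p\geq1/2\) for every Lipschitz function \(f\).
\item[\rm ii)] Some \(w\in L^q(T\X)\) satisfies \(\Div(\varrho(w))=0\) and \(w\neq\iota(\varrho(w))\).
\item[\rm iii)] There is a bounded \(L^\infty(\mm)\)-linear map \(\iota'\colon L^q_\Lip(T\X)\to L^q_{\rm Sob}(T\X)\) with \(\varrho\circ\iota'={\rm id}\) and \(\iota'\neq\iota\).
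\end{itemize}
\end{proposition}
\begin{proof}
\ \\
\(\bf i)\) The function \(u\) is continuous, and it is \(1\)-Lipschitz in \(y\). Since \(z\) is constant along every curve, \(1\) is an upper gradient of \(u\). Thus \(u\in W^{1,p}(\X)\).

Put \(g_k\coloneqq2^{k+2}z_k\,{\rm sgn}(y_k-2^{-k-1})\). On \(A_k\coloneqq\{y_k<2^{-k-1}\}\), let \(\tau_k\) be the map that adds \(2^{-k-1}\) to \(y_k\). Then
\[
L_{g_k}(f)=2^{k+2}\int_{A_k}z_k\,(f\circ\tau_k-f)\,\d\mm,
\]
and in particular \(L_{g_k}(u)=1\). If \(\rho\) is an upper gradient of \(f\), then \(|f(\tau_k(x))-f(x)|\) is at most the integral of \(\rho\) over the whole \(y_k\)-segment through \(x\), which has length \(2^{-k}\). Fubini's theorem gives \(|L_{g_k}(f)|\leq2^{k+2}\cdot\frac12\cdot2^{-k}\int\rho\,\d\mm\leq2\|\rho\|_p\). Hence
\begin{equation}\label{eq:ex1}
|L_{g_k}(f)|\leq2\|Df\|_p\qquad\text{for all }f\in W^{1,p}(\X).
\end{equation}
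Next, let \(\sigma_k\) be the map that changes the sign of \(z_k\). It preserves \(\mm\), reverses the sign of \(g_k\), and moves each point by \(2\cdot4^{-k}\). For Lipschitz \(f\), therefore,
\begin{equation}\label{eq:ex2}
|L_{g_k}(f)|=\frac12\bigg|\int g_k\,(f-f\circ\sigma_k)\,\d\mm\bigg|\leq2^{2-k}\,\Lip(f).
\end{equation}
We conclude that \(1=\lim_kL_{g_k}(u-f)\leq2\|D(u-f)\|_p\).\\
\(\bf ii)\) Let \(L(f)\) be the limit of \(L_{g_k}(f)\) along a fixed free ultrafilter. By \eqref{eq:ex1}, Hahn--Banach and (S4), we have \(L=\pi(w)\) for some \(w\in L^q(T\X)\). By \eqref{eq:ex2}, \(L\) vanishes on Lipschitz functions, which means that \(\Div(\varrho(w))=0\). Now \eqref{eq:iota} gives \(\int\iota(\varrho(w))(u)\,\d\mm=0\), whereas \(\int w(u)\,\d\mm=1\).\\
\(\bf iii)\) The field \(\delta\coloneqq w-\iota(\varrho(w))\) is non-zero, and \(\varrho(\delta)=0\). The coordinate \(y_1\) is \(1\)-Lipschitz, so the formula
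\[
\iota'(b)(f)\coloneqq\iota(b)(f)+b(y_1)\,\frac{\delta(f)}{1+|\delta|}
\]
defines an \(L^\infty(\mm)\)-linear map with \(|\iota'(b)|\leq2|b|\) and \(\varrho\circ\iota'={\rm id}\). The partial derivative \(b=\partial/\partial y_1\) is a Lipschitz derivation. By the fundamental theorem of calculus, its divergence is a finite measure carried by \(\{y_1=0\}\cup\{y_1=1/2\}\). Since \(b(y_1)=1\), we have \(\iota'(b)\neq\iota(b)\).
\end{proof}

\begin{remark}
Item iii) contradicts the uniqueness clause of \cite[Theorem 5.14]{II}. Item ii) contradicts the identity \(v=\iota(\varrho(v))\) in \cite[Lemma 5.16]{II}, where the divergence of \(v\) is tested only against Lipschitz functions. That identity does hold for \(v\in D(\div_q;\X)\), as shown in the proof of Theorem \ref{thm:range}, and this is the only case that the reflexivity theorem needs.
\end{remark}

\section{Bibliographical notes}
\subsection*{Preliminaries}
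The setting and the notation are those of \cite{II}. Lipschitz derivations come from \cite{DM}, and the Lipschitz tangent module from \cite{I,Icorr}. Cotangent modules, Sobolev derivations and the identification of the latter with \(L^q(T\X)\) are due to Gigli \cite{Gig}.

\subsection*{Lipschitz and Sobolev tangent modules}
The existence of \(\iota\) was first proved in \cite[Theorem 5.14]{II}. When the divergence is in \(L^q(\mm)\), the idea of letting a derivation act on Sobolev functions through Lipschitz approximation and integration by parts is Di Marino's \cite{DM}. The second half of the proof of Theorem \ref{thm:range} is of this kind.

Truncation at a small height is a classical device for equations with measure data. What is specific to the present proof is the use of \eqref{eq:trunc} in place of the potential theory in \cite[Section 3, Proposition 5.2, Theorem 5.3 and Corollary 5.5]{II}. Step 1 of Theorem \ref{thm:embedding} is a closability statement. For the closability of directional derivatives with respect to measures on Euclidean spaces, see \cite{ABM}.

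\subsection*{Duality and reflexivity of Sobolev spaces}
Ambrosio and Savar\'e \cite{AS} introduced \(W^{-1,q}_{pd}(\X)\) and identified it with a predual, for finite reference measures. Another predual is described in \cite{PT}, where the adjoint of \(\d\) is also used to compare definitions of the Sobolev space.

Lemma \ref{lem:HB} is the textbook representation of the dual of a Sobolev space \cite[Chapters 8 and 9]{Bre}, with separate weights on the two terms. It replaces the formulas for Fenchel conjugates and the series construction in \cite[Lemma 6.7 and Theorem 6.11]{II}. Lemma \ref{lem:Ehrling} is proved like Ehrling's inequality, and an equivalent estimate appears in the proof of \cite[Lemma 6.7]{II}. For the implication from iv) to i), we have essentially kept the argument of \cite{II}.

\subsection*{Complements}
Corollary \ref{cor:predual} is contained in \cite[Corollary 6.9 and Theorem 6.13]{II}, which extend \cite{AS}. Its proof here follows the Dixmier--Ng argument \cite{Ng}. Theorem \ref{thm:FD} is the duality formula of \cite[Theorem 5.9]{II}. Infinite products of shrinking intervals are a known source of non-reflexive Sobolev spaces; see \cite[Proposition 44]{ACD}. Proposition \ref{prop:example} couples such a product with signs that vary on a much smaller scale. We are not aware of an earlier example on a complete space in which Lipschitz functions fail to be norm dense.

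\section*{Main notation}
\begin{tabular}{ll}
\(\Der^q_{\mathfrak M}(\X)\), \(\Der^q_{\mathcal M}(\X)\) & derivations with boundedly-finite, respectively finite, divergence\\
\(L^q_\Lip(T\X)\) & module generated by \(\Der^q_{\mathfrak M}(\X)\)\\
\(L^q(T\X)\cong L^q_{\rm Sob}(T\X)\) & vector fields acting on \(W^{1,p}(\X)\)\\
\(D(\div_q;\X)\) & vector fields with \(L^q\)-divergence, tested on \(W^{1,p}(\X)\)\\
\(\varrho\), \(\iota\) & restriction to \(\LIP_{bs}(\X)\), and the extension \eqref{eq:iota}\\
\(L_g\), \(\pi(v)\) & the functionals \(f\mapsto\int fg\,\d\mm\) and \(f\mapsto\int v(f)\,\d\mm\)
\end{tabular}

\end{document}
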